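\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\title{Common hypercyclic vectors for Lie groups of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mtt}{\mathbb{T}}
\newcommand{\mtd}{\mathbb{D}}
\newcommand{\mtb}{\mathbb{B}}
\newcommand{\mts}{\mathbb{S}}
\newcommand{\mtc}{\mathbb{C}}
\newcommand{\mtr}{\mathbb{R}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newenvironment{pf}
  {\noindent\textbf{Proof :}}
  {\hfill $\blacksquare$\par\medskip}

\begin{document}

\begin{abstract}
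We determine which smooth families of operators, taken from a uniformly mixing action of a Lie group, have a common hypercyclic vector. The only obstruction is an exponential dependence of the iterates on the parameter. For automorphisms of a bounded symmetric domain, the same condition decides whether there is a common frequently hypercyclic holomorphic function. We also solve the problem on the Hardy spaces of the ball. In particular, a single function of $H^2(\mtd)$ is hypercyclic for all the parabolic automorphisms of the disk, wherever their fixed point lies.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $T$ be a continuous linear map on a separable Fr\'echet space $X\neq\{0\}$. A vector $x$ is \emph{hypercyclic} for $T$ if the sequence $(T^nx)$ enters every non-empty open set. It is \emph{frequently hypercyclic} \cite{BG06} if it enters each of them at a set of times of positive lower density. We write $HC(T)$ for the set of hypercyclic vectors. The oldest examples are composition operators $C_\vphi f=f\circ\vphi$ whose symbols belong to a Lie group. Birkhoff \cite{BIR} treated the translations of the plane, and Seidel and Walsh \cite{SEW} the non-Euclidean translations of the disk $\mtd$. Later, Bourdon and Shapiro \cite{BS} proved that every automorphism of $\mtd$ without fixed point is hypercyclic on the Hardy space $H^2(\mtd)$. The general theory is presented in \cite{BM}.

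This paper deals with vectors which are hypercyclic for all the members of an uncountable family. Abakumov and Gordon \cite{AG} found such a vector for the multiples $\lambda B$, $\lambda>1$, of the backward shift. Their paper also contains Borichev's remark that the two-parameter family $\lambda B\oplus\mu B$ has none. Since then, much attention has been paid to the dimension of the parameter set; see \cite{BCM,CEMM}. Families which lie in a group can behave better, as the following result of Bayart \cite{B04} shows.

\begin{thm}\label{THMB04}
For each $\omega\in\mtt$, there is a holomorphic function on $\mtd$ which is hypercyclic in $H(\mtd)$ for every automorphism whose attractive fixed point is $\omega$.
\end{thm}

Hardy spaces and bounded functions were then considered in \cite{BG05,GP,BGM}. In the plane, Costakis and Sambarino \cite{CS} found an entire function which is hypercyclic for all non-zero translations, and Shkarin \cite{SH} extended this to groups with a Runge property. The work closest to ours is \cite{B16}. There Bayart obtains a common frequently hypercyclic entire function for the translations, introduces uniform mixing (definition \ref{DEFMIX} below), and proves:

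\begin{thm}\label{THMB16}
If $(T_a)_{a\in\mtr^q}$ is a uniformly mixing group of operators, then $\bigcap_{a\neq0}HC(T_a)$ is residual.
\end{thm}

Theorem \ref{THMB04} concerns one half of the affine group of the line, and theorem \ref{THMB16} a commutative group. Each proof builds by hand a covering of the parameter set. The general problem behind them is this one:
\begin{quote}
When a Lie group acts on $X$, which families of its elements have a common hypercyclic vector?
\end{quote}

In section 1 we answer it for all $C^1$ families $(g_\lambda)$, in every Lie group which acts in a uniformly mixing way and has a vector with discrete stabilizer (theorem \ref{THMMAIN}). A common hypercyclic vector exists if and only if, at every $\lambda$, the derivative of $\lambda\mapsto g_\lambda^n$ grows subexponentially with $n$. The number of parameters plays no role. It follows that all the hypercyclic elements of a connected group share a hypercyclic vector exactly when the group has polynomial growth.

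Section 2 deals with composition operators. We show that the theorem applies to the automorphism group of every bounded symmetric domain, where it even gives common frequently hypercyclic vectors (theorem \ref{THMHOL}). We then obtain the same characterization on the Hardy spaces of the ball (theorem \ref{THMHARDY}). Already in the disk, the result is unexpected. It is asserted in \cite[Theorem 6 of the arXiv version]{B04} that $H^2(\mtd)$ contains no common hypercyclic vector when the attractive fixed points fill a set of positive measure. The proof uses the nontangential convergence of the orbits, which holds for hyperbolic automorphisms only. For parabolic ones the statement is false: \emph{all} of them share a hypercyclic vector. We locate the exact point, in the scale of weighted Dirichlet spaces, where this stops being true (theorem \ref{THMDIR}). Section 3 contains some complements.

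Two classical ideas are used. Existence comes from a random separated set of Mat\'ern's type and a union bound, as in the probabilistic construction of Danzer sets \cite{SOW}; the orbits are counted as in Bowen's definition of entropy \cite{BOW}. Non-existence comes from a Cantor construction, of the kind which produces non-dense orbits of homogeneous flows \cite{KM}.

\section{Lie groups of operators}

\subsection{Definitions and main theorem}
Throughout, $G$ is a second countable Lie group, with unit $e$ and Lie algebra $\mfg$. We fix a left-invariant Riemannian metric on $G$ and call $d$ its distance, which is infinite between different components. Closed balls are compact. An \emph{action} of $G$ on $X$ is a family of operators $(T_g)_{g\in G}$ such that $(g,x)\mapsto T_gx$ is continuous and
$$T_e=I,\qquad T_{gh}=T_hT_g.$$
This order is the one satisfied by composition operators. For a representation $\pi$, take $T_g=\pi(g^{-1})$.

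An element $g$ is \emph{runaway} if $g^n$ tends to infinity in $G$. Otherwise its powers form a relatively compact set (Weil's lemma), and $T_g$ cannot be hypercyclic.

For $D\subset G$, a set $F\subset G$ is \emph{$D$-separated} if $h^{-1}h'\notin D$ for all distinct $h,h'\in F$. For a number $\tau>0$, it is \emph{$\tau$-separated} if $d(h,h')\geq\tau$ for all such pairs.

\begin{defi}\label{DEFMIX}
\begin{enumerate}[a)]
\item The action is \emph{uniformly mixing} if, for all non-empty open sets $U,V\subset X$, there is a compact set $D\subset G$ with the following property. For every finite $D$-separated set $F\subset G\setminus D$, some $x\in U$ satisfies $T_hx\in V$ for all $h\in F$.
\item The action has the \emph{interpolation property} if, for every sequence $(V_k)_{k\geq0}$ of non-empty open sets, there are compact sets $D_k\subset G$ with the following property. If the points $h$ of a set $F\subset G$ carry labels $k(h)\geq 0$ such that
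$$h^{-1}h'\notin D_{\max(k(h),k(h'))}\quad\textrm{whenever }h\neq h',$$
then some $x\in X$ satisfies $T_hx\in V_{k(h)}$ for all $h\in F$.
\end{enumerate}
\end{defi}

For $G=\mtr^q$, the first notion is that of \cite{B16}. The second one is a version for infinite sets of the Runge property of \cite{SH}. It implies the first: add $e$ to $F$, and take $V_0=U$, $V_1=V$. To check it, one may assume that $e\in F$, after a left translation of $F$.

Let $A_g=\Ad(g^{-1})$ be the differential at $e$ of $h\mapsto g^{-1}hg$. We split $\mfg$ into $A_g$-invariant subspaces,
$$\mfg=\mfs(g)\oplus\mfu(g),$$
where the eigenvalues of $A_g$ have modulus $\leq1$ on $\mfs(g)$, and modulus $>1$ on $\mfu(g)$. We call $g$ \emph{non-expanding} if $\mfu(g)=\{0\}$.

\begin{thm}\label{THMMAIN}
Let $(T_g)$ be a uniformly mixing action of $G$ for which some vector has a discrete stabilizer. Let $M$ be a second countable manifold of any finite dimension, and let $\lambda\mapsto g_\lambda$ be a $C^1$ map from $M$ to $G$ whose values are runaway. The following assertions are equivalent:
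\begin{enumerate}[a)]
\item The operators $T_{g_\lambda}$, $\lambda\in M$, have a common hypercyclic vector.
\item Their common hypercyclic vectors form a residual set.
\item For every $\lambda\in M$, $\ \limsup_n\|\partial_\lambda(g_\lambda^n)\|^{1/n}\leq1$.
\item For every $\lambda\in M$, the range of $g_\lambda^{-1}\partial_\lambda g_\lambda$ is contained in $\mfs(g_\lambda)$.
\end{enumerate}
If the action has the interpolation property, they are also equivalent to:
\begin{enumerate}[a)]
\setcounter{enumi}{4}
\item The operators $T_{g_\lambda}$, $\lambda\in M$, have a common frequently hypercyclic vector.
\end{enumerate}
\end{thm}

\begin{cor}\label{CORMAIN}
Let $(T_g)$ be an action as in theorem \ref{THMMAIN}.
\begin{enumerate}
\item The runaway non-expanding elements of $G$ have a residual set of common hypercyclic vectors. Under the interpolation property, they have a common frequently hypercyclic vector.
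\item The conjugacy class of any other element has no common hypercyclic vector.
\item If $G$ is connected, the runaway elements all share a hypercyclic vector if and only if $G$ has polynomial growth.
\end{enumerate}
\end{cor}

The stabilizer is used only for the negative statements, and mixing only for the positive ones. In particular, since $A_g=I$ in a commutative group, theorem \ref{THMB16} is a special case.

\subsection{Counting the orbits}
Let $t\mapsto g_t$ be a $C^1$ curve, and put $g=g_0$, $\xi=g^{-1}\dot g_0$. The Leibniz rule gives
\begin{equation}\label{EQDER}
\xi_n:=g^{-n}\frac{d}{dt}\Big|_{t=0}g_t^n=\sum_{k=0}^{n-1}A_g^k\xi.
\end{equation}
The component of $\xi_n$ in $\mfu(g)$ is $(A_g^n-I)(A_g-I)^{-1}\xi^{\mfu}$. It grows exponentially unless $\xi^\mfu=0$. On the other hand,
\begin{equation}\label{EQPOL}
\big\|A_g^k|_{\mfs(g)}\big\|\leq C(k+1)^{\dim G},
\end{equation}
with the same $C$ for all $g$ in a compact set. Indeed, in an orthonormal basis of the complexification of $\mfs(g)$, the map $A_g$ is the sum of a diagonal contraction and of a strictly triangular matrix of norm at most $\|A_g\|+1$. When its $k$-th power is expanded, the terms with at least $\dim G$ strictly triangular factors vanish. These remarks already show that c) and d) are equivalent in theorem \ref{THMMAIN}.

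An \emph{$(N,\veps)$-net} of a set $K\subset G$ is a set $K'\subset K$ such that, for every $g\in K$, some $g'\in K'$ satisfies $d(g^n,g'^n)<\veps$ for $1\leq n\leq N$.

\begin{defi}
A compact set $K\subset G$ is \emph{tame} if:
\begin{itemize}
\item there is $\tau>0$ such that $d(g^n,e)\geq\tau$ for all $g\in K$ and $n\geq1$;
\item for each $\veps>0$, it has $(N,\veps)$-nets with $e^{o(N)}$ elements.
\end{itemize}
\end{defi}

The powers of an element of $K$ are then distinct and $\tau$-separated. Compact subsets and finite unions of tame sets are tame.

\begin{lem}\label{LEMTAME}
Each of the following sets is a countable union of tame sets, whose nets may be taken of size polynomial in $N$:
\begin{enumerate}[a)]
\item the set of runaway elements $g$ of a closed subgroup $H$ such that $\mfs(g)$ contains the Lie algebra $\mathfrak h$ of $H$;
\item the range of a $C^1$ family of runaway elements which satisfies condition d) of theorem \ref{THMMAIN}.
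\end{enumerate}
\end{lem}
\begin{pf}
The set of runaway elements is the union of the closed sets $\{g;\ d(g^n,e)\geq1/j\textrm{ for all }n\geq1\}$. So only the nets have to be found.

a) The condition $\mathfrak h\subset\mfs(g)$ is closed in $H$, by continuity of the spectral radius. Let $K\subset H$ be a compact set on which it holds, and let $d_H\geq d$ be the induced Riemannian distance of $H$. Right translation by $g^k$ is Lipschitz for $d_H$, with constant $\|A_g^k|_{\mathfrak h}\|$. For $g,h\in K$, we go from $h^n$ to $g^n$ through the points $h^{n-k}g^k$, and (\ref{EQPOL}) yields
$$d_H(g^n,h^n)\leq\sum_{k<n}d_H(gg^k,hg^k)\leq Cn^{1+\dim G}d_H(g,h).$$
Now $K$ is covered by $O(\delta^{-\dim H})$ balls of radius $\delta$ centered in $K$. Take $\delta$ of order $\veps N^{-1-\dim G}$.

b) Cover $M$ by countably many closed coordinate balls. On each of them, (\ref{EQDER}) and (\ref{EQPOL}) give $d(g_\lambda^n,g_\mu^n)\leq Cn^{1+\dim G}|\lambda-\mu|$, and we conclude in the same way.
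\end{pf}

\subsection{A random separated set}
We need one widely separated subset of $G$ which every orbit approaches closely. A random set misses a given piece of orbit with exponentially small probability.

\begin{lem}\label{LEMRANDOM}
Let $\veps,\tau>0$ and let $D\subset G$ be compact. There is $c\in(0,1)$ such that the following holds for every $E\subset G$ and every $\gamma\in(0,c)$. There exist an $\veps$-separated set $Z\subset E$ and a random $D$-separated set $F\subset Z$, which contains each point of $Z$ with probability at most $\gamma$, such that for every finite $\tau$-separated set $S\subset E$ the inequalities
$$\big|\{s\in S;\ d(s,F)<\veps\}\big|\geq c\gamma|S|,\qquad |S\cap FD|\leq \gamma|S|/c$$
both hold with probability at least $1-2e^{-c\gamma|S|}$.
\end{lem}
\begin{pf}
We may enlarge $D$ so that it is symmetric and contains the ball of radius $\veps$ around $e$. By compactness and left invariance, there is an integer $m$ such that a left translate of $D^4$ never contains more than $m$ points of a $\min(\veps,\tau)$-separated set. We take $c=1/(16m^2)$.

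Let $Z$ be a maximal $\veps$-separated subset of $E$. Mark its points independently, each with probability $\gamma$. Let $F$ consist of the marked points $z$ such that $zD$ contains no other marked point. Then $F$ is $D$-separated, and each $z\in Z$ belongs to $F$ with probability at least $\gamma(1-m\gamma)\geq\gamma/2$.

For $s\in S$, choose $z(s)\in Z$ with $d(s,z(s))<\veps$. The event $z(s)\in F$ depends only on the marks in $sD^2$. A maximal $D^4$-separated set $S'\subset S$ has at least $|S|/m$ elements, and the sets $sD^2$, $s\in S'$, are disjoint. The corresponding events are therefore independent. By Chernoff's inequality, at least $\gamma|S|/(4m)$ of them occur, except with probability at most $\exp(-\gamma|S|/(16m))$.

Finally, $SD$ contains at most $m|S|$ points of $Z$. At most $2\gamma m|S|$ of them are marked, except with probability at most $\exp(-\gamma m|S|/3)$. For each such point $z$, the set $zD$ contains at most $m$ points of $S$. Hence $|S\cap FD|\leq2m^2\gamma|S|$.
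\end{pf}

\subsection{Two criteria for common hypercyclicity}
For $K\subset G$, we put
$$K[N]=\{g^n;\ g\in K,\ N\leq n<2N\}.$$
The first criterion asks for uniform mixing only inside these sets. This will matter for Hardy spaces.

\begin{prop}\label{PROPHC}
Let $(T_g)$ be an action and let $K\subset G$ be tame. Assume that for all non-empty open sets $U,V\subset X$ there is a compact set $D\subset G$ such that, for every $N$ and every finite $D$-separated set $F\subset K[N]\setminus D$, some $x\in U$ satisfies $T_hx\in V$ for all $h\in F$. Then $\bigcap_{g\in K}HC(T_g)$ is residual.
\end{prop}
\begin{pf}
Let $W\subset X$ be open and non-empty. Since $K$ is compact, the set
$$O_W=\{x\in X;\ \forall g\in K,\ \exists n\geq1,\ T_g^nx\in W\}$$
is open. By Baire's theorem, it suffices to show that it meets any given non-empty open set $U$. Choose a non-empty open set $V$ and $\veps>0$ such that $T_uV\subset W$ whenever $d(u,e)<2\veps$. Let $D$ be given by the assumption.

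Apply lemma \ref{LEMRANDOM} with $E=K[N]\setminus D$ and $\gamma=c/2$. For $N$ large and all $g\in K$, the set $S_g=\{g^n;\ N\leq n<2N\}\setminus D$ is $\tau$-separated and has at least $N/2$ elements. So $d(S_g,F)<\veps$, except with probability at most $2e^{-c\gamma N/2}$. Let $g$ run over a $(2N,\veps)$-net with $e^{o(N)}$ elements. For $N$ large, the sum of these probabilities is less than $1/2$, and some realization of $F$ works for the whole net. This set $F$ is finite, because $K[N]$ is compact.

Take $x\in U$ with $T_hx\in V$ for all $h\in F$. Every $g\in K$ has a power $g^n=hu$ with $h\in F$ and $d(u,e)<2\veps$. Then $T_g^nx=T_uT_hx\in W$, so that $x\in O_W$.
\end{pf}

\begin{prop}\label{PROPFHC}
Let $(T_g)$ be an action with the interpolation property, and let $\Lambda\subset G$ be a countable union of tame sets. Then the operators $T_g$, $g\in\Lambda$, have a common frequently hypercyclic vector.
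\end{prop}
\begin{pf}
Write $\Lambda$ as an increasing union of tame sets $K_k$, $k\geq 0$. Let $(W_k)$ list a countable basis of non-empty open sets, each of them infinitely often. Choose non-empty open sets $V_k$ and $\veps_k\in(0,1)$ such that $T_uV_k\subset W_k$ when $d(u,e)<2\veps_k$. Let $(D_k)$ be given by the interpolation property; we may assume that these sets are symmetric and contain $e$. Denote by $B$ the closed ball of radius $2$ around $e$.

We claim that, for each $k$ and each $\eta_k>0$, there are a $D_k$-separated set $F_k$ and $c_k>0$ such that every $g\in K_k$ satisfies:
\begin{enumerate}[i.]
\item the set $\{n;\ d(g^n,F_k)<2\veps_k\}$ has lower density at least $c_k$;
\item for all $N\geq1$, at most $\eta_kN$ integers $n\in[1,N]$ are such that $g^n\in F_kD_kB$.
\end{enumerate}
Indeed, apply lemma \ref{LEMRANDOM} with $\veps=\veps_k$, $D=D_kB^2$, $E=G$ and $\gamma<c\min(1,\eta_k)$. Use it for the sets $S=\{g,\dots,g^N\}$, where $g$ runs over an $(N,\veps_k)$-net of $K_k$ with $e^{o(N)}$ elements. By the Borel--Cantelli lemma, some realization $F_k$ satisfies both inequalities of the lemma for all these sets, as soon as $N\geq N_0$. Passing from the net to $K_k$, we get i., and also ii. for $N\geq N_0$. Now delete from $F_k$ its finitely many points in the compact set $\{g^n;\ g\in K_k,\ 1\leq n\leq N_0\}BD_k$. This gives ii. for all $N$. It does not affect i., because $g^n\to\infty$.

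We apply the claim successively, with $\eta_0=1$ and $\eta_k=2^{-k-1}\min_{l<k}c_l$, and we set
$$F'_k=F_k\setminus\bigcup_{l>k}F_lD_l.$$
These sets are disjoint. If the points of $F'_k$ receive the label $k$, their union is separated as required in definition \ref{DEFMIX} b). So there is $x$ with $T_hx\in V_k$ for all $k$ and all $h\in F'_k$.

Let $g\in K_k$. If $g^n$ is at distance less than $2\veps_k$ from $F_k\setminus F'_k$, then $g^n\in F_lD_lB$ for some $l>k$. By ii., this happens for at most $\sum_{l>k}\eta_lN\leq c_kN/2$ integers $n\leq N$. By i., the set of $n$ with $d(g^n,F'_k)<2\veps_k$ has lower density at least $c_k/2$, and $T_g^nx\in W_k$ for these $n$. Each $g\in\Lambda$ belongs to $K_k$ for all large $k$, so $x$ is frequently hypercyclic for $T_g$.
\end{pf}

\subsection{The obstruction}
\begin{prop}\label{PROPOBS}
Let $(T_g)$ be any action for which some vector $v$ has a discrete stabilizer. Let $t\mapsto g_t$ be a $C^1$ curve, defined near $0$, such that $\xi=g_0^{-1}\dot g_0\notin\mfs(g_0)$. Then $\bigcap_tHC(T_{g_t})=\varnothing$.
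\end{prop}
\begin{pf}
\emph{Step 1: nearby orbits separate at a uniform rate.} Write $A=A_{g_0}$, $\mfs=\mfs(g_0)$ and $\mfu=\mfu(g_0)$. There are numbers $1<b<a$ and a norm $|Y|=\max(|Y^\mfs|,|Y^\mfu|)$ on $\mfg$ such that $|AY|\leq b|Y|$ on $\mfs$ and $|AY|\geq a|Y|$ on $\mfu$. Fix $\eta>0$ with $b+2\eta<\theta:=a-2\eta$.

For $s,t$ near $0$, let $u_n=g_s^{-n}g_t^n$ and $d_n(s,t)=d(g_s^n,g_t^n)=d(e,u_n)$. When $u_n$ is close to $e$, we write $u_n=\exp Y_n$ with $Y_n$ small; then $|Y_n|$ is comparable to $d_n(s,t)$. We have $u_{n+1}=(g_s^{-1}u_ng_s)u_1$, that is,
$$\exp Y_{n+1}=\exp(A_{g_s}Y_n)\exp Y_1.$$
Recall that $\log(\exp Y\exp Y')=Y+Y'+O(|Y||Y'|)$ near $0$. Hence there are $\delta_1>0$ and a compact interval $I_0$ around $0$ such that, for $s,t\in I_0$,
\begin{equation}\label{EQREC}
d_n(s,t)\leq\delta_1\implies|Y_{n+1}-AY_n-Y_1|\leq\eta|Y_n|.
\end{equation}
Consider the condition
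\begin{equation}\label{EQCONE}
|Y_n^\mfu|\geq\max\big(|Y_n^\mfs|,\ |Y_1|/\eta\big).
\end{equation}
If it holds and $d_n(s,t)\leq\delta_1$, then $|Y_{n+1}-AY_n|\leq2\eta|Y_n|$ by (\ref{EQREC}). This gives $|Y_{n+1}^\mfu|\geq\theta|Y_n|$ and $|Y_{n+1}^\mfs|\leq(b+2\eta)|Y_n|$. So (\ref{EQCONE}) holds for $n+1$, and
$$\theta|Y_n|\leq|Y_{n+1}|\leq(\|A\|+2\eta)|Y_n|.$$
In (\ref{EQDER}), $\xi_n^\mfu$ grows exponentially and $\xi_n^\mfs$ at most polynomially. Choose $n_0$ with $|\xi_{n_0}^\mfu|>\max(|\xi_{n_0}^\mfs|,|\xi|/\eta)$. Since the curve is $C^1$, $Y_n/(t-s)$ tends to $\xi_n$ as $s,t\to0$ with $s\neq t$, for each fixed $n$. After shrinking $I_0$, we therefore have $0<d_{n_0}(s,t)\leq\delta_1$, and (\ref{EQCONE}) for $n=n_0$, for all distinct $s,t\in I_0$.

For $n\geq n_0$, put $\rho_n=\max_{n_0\leq j\leq n}d_j$; this is a continuous distance on $I_0$. By induction, the preceding estimates give constants $c>0$ and $L>1$ such that, on $I_0\times I_0$, for all $n\geq n_0$ and $j\geq0$,
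\begin{equation}\label{EQEXP}
\rho_n\leq\delta_1\implies\rho_{n+1}\leq L\rho_n,\qquad\quad \rho_{n+j}\leq\delta_1\implies d_{n+j}\geq c\,\theta^j\rho_n.
\end{equation}

\emph{Step 2: choice of an open set.} Choose $\delta_0\in(0,\delta_1]$ such that $T_uv\neq v$ when $0<d(u,e)\leq\delta_0$. Next choose an integer $m\geq 1$ with $c\,\theta^m\geq2m+1$. Then choose $\delta>0$, smaller than the $\rho_{n_0}$-diameter of $I_0$, with $L^m\delta\leq\delta_0$. Finally, let $0<\veps<c\delta/(2m+1)$. By compactness, $v$ has an open neighbourhood $V$ such that $T_uV\cap V=\varnothing$ when $\veps\leq d(u,e)\leq\delta_0$. Fix any $x\in X$. Since $T_{h'}x=T_{h^{-1}h'}T_hx$,
\begin{equation}\label{EQGAP}
\big(T_hx\in V,\ T_{h'}x\in V,\ d(h,h')\leq\delta_0\big)\implies d(h,h')<\veps.
\end{equation}

\emph{Step 3: an orbit of $x$ which avoids $V$.} Let $n\geq n_0$, and let $I\subset I_0$ be a compact interval of $\rho_n$-diameter $\delta$. By (\ref{EQEXP}), its $\rho_{n+m}$-diameter is at most $\delta_0$. For $1\leq j\leq m$, put
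$$E_j=\{t\in I;\ T_{g_t}^{n+j}x\in V\}.$$
By (\ref{EQGAP}) and (\ref{EQEXP}), the $\rho_n$-diameter of $E_j$ is at most $\veps/c<\delta/(2m+1)$.

Pick $s\in I$ such that the function $\phi=\rho_n(s,\cdot)$ maps $I$ onto $[0,\delta]$. Cut $[0,\delta]$ into $2m+1$ equal closed intervals. Each set $\phi(E_j)$ meets at most two of them, so one of them meets no $\phi(E_j)$. Some compact interval $I'\subset I$ is mapped by $\phi$ onto that one. Then $I'$ is disjoint from $E_1,\dots,E_m$, and its $\rho_n$-diameter is at least $\delta/(2m+1)$. By (\ref{EQEXP}) and the choice of $m$, its $\rho_{n+m}$-diameter is at least $\delta$. We shrink $I'$ until this diameter equals $\delta$.

We may now repeat the operation with $I'$ and $n+m$. Starting from $n=n_0$, we obtain nested compact intervals. If $t$ belongs to all of them, then $T_{g_t}^nx\notin V$ for every $n>n_0$. So $x$ is not hypercyclic for $T_{g_t}$.
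\end{pf}

\subsection{Proof of the main theorem}
We have seen that c) and d) are equivalent in theorem \ref{THMMAIN}. By lemma \ref{LEMTAME} b) and proposition \ref{PROPHC}, d) implies b). Under the interpolation property, it implies e) by proposition \ref{PROPFHC}. Each of b) and e) implies a). Finally, a) implies d), by proposition \ref{PROPOBS} applied to curves in $M$.

The first part of corollary \ref{CORMAIN} follows in the same way from lemma \ref{LEMTAME} a), with $H=G$. For the second part, we may assume that $g$ is runaway and that $\mfu(g)$ contains some $Y\neq0$. The curve $g_t=\exp(tY)\,g\exp(-tY)$ has $\xi=A_gY-Y\in\mfu(g)\setminus\{0\}$, and proposition \ref{PROPOBS} applies.

For the third part, we use the theorem of Guivarc'h and Jenkins \cite{GUI,JEN}: a connected Lie group has polynomial growth if and only if all the eigenvalues of all the maps $\Ad(g)$ have modulus $1$. In that case every element is non-expanding. Otherwise $\mfu(g)\neq\{0\}$ for some $g$, after replacing $g$ by its inverse if necessary. The conjugates of this element are runaway, and the second part applies. \hfill$\blacksquare$

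\section{Composition operators}

\subsection{Geometry of the domains}
The facts recalled here can be found in \cite{HEL,GOL,RUD}. A bounded symmetric domain $\Omega\subset\mtc^q$ will always be realized as a convex circled domain containing $0$. Balls and polydisks are examples. The group $G=\Aut(\Omega)$ is a semisimple Lie group which acts properly and transitively. An automorphism is runaway if and only if it has no fixed point in $\Omega$.

Let $d_\Omega$ be the Bergman distance. By the Cartan decomposition, $\log\|A_\vphi\|$ is comparable to $d_\Omega(0,\vphi(0))$, for a suitable norm on $\mfg$. Hence $\vphi$ is non-expanding if and only if $d_\Omega(0,\vphi^n(0))=o(n)$, where $\vphi^n$ is the $n$-th iterate.

Some polynomial has a discrete stabilizer in $G$. Indeed, $\mfg$ is a finite-dimensional space of holomorphic vector fields. So one can choose, one after the other, finitely many distinct points $z_i$ and linear forms $\ell_i$ such that the conditions $\ell_i(Y(z_i))=0$ force $Y\in\mfg$ to vanish. If a polynomial has differential $\ell_i$ at each $z_i$, the Lie algebra of its stabilizer is trivial.

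Now let $\Omega=\mtb$ be the unit ball of $\mtc^q$, $q\geq1$. We denote by $\mts$ its boundary, by $\sigma$ the normalized surface measure, and by $P_\omega$ the stabilizer of a point $\omega\in\mts$. For $h\in\Aut(\mtb)$, set
$$a_h=h(0),\qquad b_h=h^{-1}(0),\qquad r(h)=1-|a_h|^2=1-|b_h|^2.$$
The automorphism $h$ is induced by a matrix of $U(q,1)$, whose squared norm is comparable to $1/r(h)$. An automorphism $\vphi$ without fixed point in $\mtb$ is of one of two kinds.
\begin{itemize}
\item It is \emph{parabolic} if it fixes exactly one point of $\mts$. The eigenvalues of its matrix are unimodular. So $\vphi$ is non-expanding and, by the Jordan form, $r(\vphi^n)\asymp n^{-2k}$ for some integer $k\geq1$. In the disk, $k=1$.
\item It is \emph{hyperbolic} if it fixes two points of $\mts$, an attractive one $\omega$ and a repulsive one. Then $\mfs(\vphi)$ is the Lie algebra of $P_\omega$, as one sees by diagonalizing the matrix. Hyperbolic automorphisms form an open set, on which both fixed points are smooth functions.
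\end{itemize}

We shall use the identity \cite[2.2.5]{RUD}
\begin{equation}\label{EQID}
1-\langle h(z),h(w)\rangle=\frac{r(h)\,(1-\langle z,w\rangle)}{(1-\langle z,b_h\rangle)(1-\langle b_h,w\rangle)}.
\end{equation}
Put $\Delta(z,w)=|1-\langle z,w\rangle|^{1/2}$ and $k_h(z)=r(h)/(1-\langle z,a_h\rangle)$. On $\overline\mtb$ we have $\Re k_h>0$ and $|k_h|\leq2$, and (\ref{EQID}) gives
\begin{equation}\label{EQK}
k_h(h(z))=1-\langle z,b_h\rangle,\qquad r(g^{-1}h)=\frac{r(g)r(h)}{\Delta(a_g,a_h)^4}.
\end{equation}
Finally \cite[5.1.2, 5.1.4]{RUD}, $\Delta$ satisfies the triangle inequality on $\overline\mtb$, and
\begin{equation}\label{EQCAP}
\sigma\{\zeta\in\mts;\ \Delta(\zeta,z)<t\}\lesssim t^{2q}\qquad(z\in\overline\mtb,\ t>0),
\end{equation}
with the reverse inequality when $z\in\mts$ and $t\leq1$.

\subsection{Main statements}
We begin with the space $H(\Omega)$ of all holomorphic functions. When $q\geq2$, a union of disjoint polynomially convex compact sets need not be polynomially convex, so Runge's theorem is no longer directly available. Nevertheless:

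\begin{thm}\label{THMHOL}
For every bounded symmetric domain $\Omega$, the action of $\Aut(\Omega)$ on $H(\Omega)$ has the interpolation property. Consequently:
\begin{enumerate}[a)]
\item Some $f\in H(\Omega)$ is frequently hypercyclic for every automorphism $\vphi$ without fixed point such that $d_\Omega(0,\vphi^n(0))=o(n)$. No larger conjugation-invariant set of automorphisms has a common hypercyclic vector.
\item A $C^1$ family $(\vphi_\lambda)$ of automorphisms without fixed point has a common hypercyclic vector if and only if, for all $\lambda$ and all $z\in\Omega$, the Bergman norm of $\partial_\lambda(\vphi_\lambda^n(z))$ grows subexponentially with $n$. In that case it has a common frequently hypercyclic vector.
\end{enumerate}
\end{thm}

In a Hardy space, the functions have boundary values almost everywhere, and this raises the following question.
\begin{quote}
Can the attractive fixed point move, in a family which has a common hypercyclic vector in $H^p(\mtb)$?
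\end{quote}
For smooth families, it can move freely among parabolic automorphisms, and not at all among hyperbolic ones.

\begin{thm}\label{THMHARDY}
Let $1\leq p<\infty$ and $q\geq1$, and let the composition operators act on $H^p(\mtb)$.
\begin{enumerate}[a)]
\item The functions which are hypercyclic for every parabolic automorphism of $\mtb$ form a residual set.
\item For each $\omega\in\mts$, so do the functions which are hypercyclic for every hyperbolic automorphism with attractive fixed point $\omega$.
\item A $C^1$ family $(\vphi_\lambda)$ of automorphisms without fixed point in $\mtb$ has a common hypercyclic vector if and only if the attractive fixed point of $\vphi_\lambda$ is locally constant on the set where $\vphi_\lambda$ is hyperbolic.
\end{enumerate}
\end{thm}

We claim no novelty for the disk with a prescribed attractive point (see \cite{BG05,GP,BGM}). Commutative groups of Heisenberg translations appear in \cite{B16}. Part a) may be seen as a dynamical counterpart of the failure of Fatou's theorem along tangential curves, due to Littlewood \cite{LIT} and, at every boundary point, to Aikawa \cite{AIK}.

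How much smoothness is compatible with part a)? For $0<\alpha\leq1$, let $\mcd_\alpha$ be the space of $f\in H(\mtd)$ such that
$$\|f\|_\alpha^2=|f(0)|^2+\int_\mtd|f'(z)|^2(1-|z|^2)^\alpha dA(z)<+\infty.$$
Thus $\mcd_1=H^2(\mtd)$. Each parabolic automorphism is hypercyclic on all these spaces \cite{GM}.

\begin{thm}\label{THMDIR}
The parabolic automorphisms of $\mtd$ have a common hypercyclic vector in $\mcd_\alpha$ if and only if $\alpha>1/2$.
\end{thm}

On all the Banach spaces above, the polynomials are dense and $\|C_\vphi\|$ is locally bounded. So the composition operators do form an action in the sense of section 1.

\subsection{Proof of the holomorphic case}
Parts a) and b) of theorem \ref{THMHOL} follow from the interpolation property, by corollary \ref{CORMAIN} and theorem \ref{THMMAIN}. For b), note that along a curve the Bergman norm of $\partial_t(\vphi_t^n(z))$ equals that of the vector field $\xi_n$ of (\ref{EQDER}) at the point $z$, and that finitely many such values define a norm on $\mfg$.

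To prove the interpolation property, we separate the compact sets one at a time by a single holomorphic function, as in Kallin's lemma \cite{KAL}. This function will be the logarithm of a Jacobian. Let $J_g=\det g'$ and $j(g)=|J_g(0)|$.

\begin{lem}\label{LEMJAC}
The number $j(g)$ tends to $0$ as $g\to\infty$ in $G$. For each compact set $L\subset\Omega$, there is $c>0$ such that $j(g)/c\leq|J_g|\leq c\,j(g)$ on $L$, for all $g\in G$.
\end{lem}
\begin{pf}
Let $L_0\subset\Omega$ be a closed ball centered at $0$. By the mean value inequality, $j(g)^2\lesssim\int_{L_0}|J_g|^2=\mathrm{vol}(g(L_0))$. This tends to $0$, because the action is proper and $\Omega$ has finite volume.

Let $\mathcal K$ be the Bergman kernel. Since $\Omega$ is convex and circled, $\mathcal K(\cdot,0)$ is a non-zero constant, and $\mathcal K(tz,w)=\mathcal K(z,tw)$ for $0<t<1$. The transformation rule of $\mathcal K$ shows that
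$$J_g(z)/J_g(0)=\mathcal K(z,w)/\mathcal K(0,0),\qquad\textrm{where }w=g^{-1}(0).$$
By transitivity, $\mathcal K$ has no zero. Choose $t<1$ with $L\subset t\Omega$. For $z\in L$ and $w\in\Omega$, we have $\mathcal K(z,w)=\mathcal K(z/t,tw)$, and $(z/t,tw)$ stays in a compact subset of $\Omega\times\Omega$. So $|\mathcal K(z,w)|$ is bounded above and below.
\end{pf}

Let $(V_k)$ be given. We may assume that
$$V_k=\{f;\ |f-v_k|<\veps_k\textrm{ on }L_k\},$$
where $0<\veps_k<1$ and $(L_k)$ is an increasing exhaustion of $\Omega$ by compact sets. Let $c_k\geq2$ be a non-decreasing sequence of constants given by lemma \ref{LEMJAC} for the sets $L_k$. We take
$$D_k=\{g\in G;\ j(g)\geq c_k^{-3}\},$$
which is a compact neighbourhood of $e$.

Let $F$ be a labelled set as in definition \ref{DEFMIX} b), with $e\in F$. It meets every compact set in finitely many points. We can thus enumerate it as $h_0=e,h_1,h_2,\dots$, in such a way that $j(h_i)$ is non-increasing. Let $k_i$ be the label of $h_i$, and put $\Gamma_i=h_i(L_{k_i})$.

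Fix $i\geq1$, and set $t_i=1/(c_{k_i}j(h_i))$. Since $h_i\notin D_{k_i}$, we have $t_i>1$. The chain rule gives
$$J_{h_i^{-1}}(h_l(z))=J_{h_i^{-1}h_l}(z)/J_{h_l}(z).$$
With $l=i$, this shows that $|J_{h_i^{-1}}|\geq t_i$ on $\Gamma_i$. With $l<i$ and $m=\max(k_i,k_l)$, it shows that on $\Gamma_l$
$$|J_{h_i^{-1}}|\leq\frac{c_m^2\,j(h_i^{-1}h_l)}{j(h_l)}<\frac1{c_m\,j(h_i)}\leq t_i.$$
Consider also $M_i=\{z\in L_i;\ |J_{h_i^{-1}}(z)|\leq1/2\}$. If $F$ is infinite, every compact subset of $\Omega$ lies in $M_i$ for all large $i$, by lemma \ref{LEMJAC}.

As $\Omega$ is simply connected, $J_{h_i^{-1}}$ has a holomorphic logarithm $\phi_i$. A vertical line strictly separates $\phi_i(\Gamma_i)$ from the image under $\phi_i$ of the compact set $M_i\cup\Gamma_0\cup\dots\cup\Gamma_{i-1}$. By Runge's theorem in one variable, there is a polynomial $P_i$ such that $P_i\circ\phi_i$ is as close as we wish to $1$ on $\Gamma_i$, and to $0$ on this compact set. Define
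$$f_0=v_{k_0},\qquad f_i=f_{i-1}+\big(v_{k_i}\circ h_i^{-1}-f_{i-1}\big)\,(P_i\circ\phi_i).$$
We choose $P_i$, once $f_{i-1}$ is known, so that:
\begin{enumerate}[a)]
\item $|f_i-v_{k_i}\circ h_i^{-1}|<\veps_{k_i}/2$ on $\Gamma_i$;
\item $|f_i-f_{i-1}|<2^{-i-1}\min_{l<i}\veps_{k_l}$ on $M_i\cup\Gamma_0\cup\dots\cup\Gamma_{i-1}$.
\end{enumerate}
The sequence $(f_i)$ stops or converges in $H(\Omega)$. Its last term or its limit $f$ satisfies $f\circ h_i\in V_{k_i}$ for all $i$. \hfill$\blacksquare$

\subsection{Proof of the $H^p$ case}
Let us first deduce part c) of theorem \ref{THMHARDY} from a) and b). If the attractive fixed point is locally constant on the open set of hyperbolic parameters, it takes countably many values there, and a) and b) give a common hypercyclic vector. Conversely, assume that such a vector exists. Let $(\vphi_t)$ be the restriction of the family to a $C^1$ curve, with $\vphi_0$ hyperbolic of attractive fixed point $\omega$. By proposition \ref{PROPOBS}, $\xi=\vphi_0^{-1}\dot\vphi_0$ belongs to the Lie algebra of $P_\omega$. So $(\vphi_t)$ is tangent to the curve $\vphi_0\exp(t\xi)$, whose attractive fixed point is $\omega$ for small $t$. The attractive fixed point has therefore zero derivative at every hyperbolic parameter.

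For a) and b) we apply proposition \ref{PROPHC}, with the symmetric compact sets
$$D_R=\{h;\ r(h)\geq R^{-4}\},\qquad R>1.$$
Let $K$ be tame and let $\eta>0$. It is enough to find $R$ with the following property. For every $N$ and every finite $D_R$-separated set $F\subset K[N]\setminus D_R$, there are functions $\psi_h$, $h\in F$, in the ball algebra such that
\begin{align}
\|\psi_g\circ g-1\|_{L^p(\sigma)}&\leq\eta\qquad(g\in F),\label{EQPSI1}\\
\Big\|\sum_{h\in F,\ h\neq g}|\psi_h\circ g|\,\Big\|_{L^p(\sigma)}&\leq\eta\qquad(g\in F\cup\{e\}).\label{EQPSI2}
\end{align}
Indeed, for any two polynomials $u$ and $v$, the function
$$f=u+\sum_{h\in F}(v\circ h^{-1}-u)\psi_h$$
then satisfies $\|f-u\|_p\leq C\eta$ and $\|f\circ g-v\|_p\leq2C\eta$ for all $g\in F$, where $C=\|u\|_\infty+\|v\|_\infty$.

\subsubsection{Parabolic automorphisms}\label{SECPAR}
These are the runaway non-expanding elements. By lemma \ref{LEMTAME} a), they are covered by countably many tame sets $K$. After intersecting with closed sets, we may assume that $r(g^n)\asymp n^{-2k}$ uniformly for $g\in K$ and $n\geq 1$, with a fixed $k$. So there is $\beta\geq1$, independent of $N$ and $F$, such that
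$$r_0\leq r(h)\leq\beta r_0\quad(h\in F),\qquad\textrm{where }r_0=\min_{h\in F}r(h).$$
Below, the implied constants depend only on $q$ and $\beta$.

Let $R\geq4\sqrt\beta$ and $\ell=R\sqrt{r_0}$; note that $\ell<1$. By (\ref{EQK}), $\Delta(a_g,a_h)>\ell$ for distinct $g,h\in F$. The sets
$$Q_h=\{\zeta\in\mts;\ \Delta(\zeta,a_h)<\ell/2\},\qquad h\in F,$$
are therefore disjoint. Since $\Delta(a_h,a_h/|a_h|)\leq\sqrt{\beta r_0}\leq\ell/4$, we have $\sigma(Q_h)\gtrsim\ell^{2q}$. Hence $|F|\lesssim\ell^{-2q}$ and, by (\ref{EQCAP}),
\begin{equation}\label{EQCOUNT}
\big|\{h\in F;\ \Delta(z,a_h)\leq t\ell\}\big|\lesssim t^{2q}\qquad(z\in\overline\mtb,\ t\geq1/2).
\end{equation}
Now $|k_h(\zeta)|\leq\beta r_0/\Delta(\zeta,a_h)^2$. Grouping the terms according to the dyadic size of $\Delta(\zeta,a_h)/\ell$, we get for every $\zeta\in\mts$
\begin{equation}\label{EQSUM}
\sum_{h\in F,\ \zeta\notin Q_h}|k_h(\zeta)|^{q+1}\lesssim\sum_{i\geq0}4^{iq}\,(4^iR^2)^{-q-1}\lesssim R^{-2}.
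\end{equation}

For $\delta>0$, define
$$\psi_h=\Big(\frac{k_h}{\delta+k_h}\Big)^{q+1},\quad\textrm{so that}\quad|\psi_h|\leq\min\big(1,|k_h|/\delta\big)^{q+1}.$$
By (\ref{EQK}), $|\psi_g(g(\zeta))-1|\leq(q+1)\delta/\Delta(\zeta,b_g)^2$. In view of (\ref{EQCAP}), condition (\ref{EQPSI1}) holds for some $\delta$ which depends only on $\eta$, $p$ and $q$. We fix this $\delta$.

By (\ref{EQSUM}), $\sum_{h}|\psi_h|\leq2$ on $\mts$ when $R$ is large. So (\ref{EQPSI2}) will follow if the sum which appears there tends to $0$ in measure as $R\to\infty$, uniformly in $N$, $F$ and $g$.
\begin{itemize}
\item Let $g\in F$. By (\ref{EQK}), $g(\zeta)\in Q_g$ unless $\Delta(\zeta,b_g)^2\leq4\beta R^{-2}$, and this exceptional set has measure $\lesssim R^{-2q}$. When $g(\zeta)\in Q_g$, the sum is $\lesssim\delta^{-q-1}R^{-2}$ by (\ref{EQSUM}).
\item Let $g=e$. From (\ref{EQCAP}) and $|k_h|\leq2$ we get $\int|k_h|^{q+1}d\sigma\lesssim r_0^q$. So the integral of the sum is $\lesssim\delta^{-q-1}|F|r_0^q\lesssim\delta^{-q-1}R^{-2q}$.
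\end{itemize}
This proves a).

\subsubsection{Hyperbolic automorphisms}
If $g$ is hyperbolic with attractive fixed point $\omega$, then $b_{g^n}$ tends to the repulsive fixed point, so it stays away from $\omega$. Apply lemma \ref{LEMTAME} a) with $H=P_\omega$. Our automorphisms are covered by countably many tame sets $K\subset P_\omega$, for each of which there is $\beta\geq1$ such that
$$|1-\langle\omega,b_h\rangle|\geq1/\beta\qquad(h\in K[N],\ N\geq1).$$
This also holds for $h=e$. By (\ref{EQK}), it means that $\Delta(a_h,\omega)^2\leq\beta r(h)$.

Let $g,h$ be distinct points of $F\cup\{e\}$, with $r(h)\leq r(g)$. Then $\Delta(a_g,a_h)^4\leq16\beta^2r(g)^2$. Since $r(g^{-1}h)<R^{-4}$, (\ref{EQK}) gives
\begin{equation}\label{EQLAC}
r(h)\leq\kappa\,r(g),\qquad\textrm{where }\kappa=16\beta^2R^{-4}.
\end{equation}
We take $R$ large enough to have $\kappa\leq1/2$. Put $w(z)=1-\langle z,\omega\rangle$ and
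$$\psi_h=\frac{w}{w+\delta r(h)}\cdot\frac{r(h)}{r(h)+\delta w}.$$
Since $\Re w\geq0$, we have
$$|\psi_h|\leq\min\Big(1,\ \frac{|w|}{\delta r(h)},\ \frac{r(h)}{\delta|w|}\Big).$$
For $g\in F\cup\{e\}$, identity (\ref{EQID}) and $g(\omega)=\omega$ give
$$y_g(\zeta):=\frac{|w(g(\zeta))|}{r(g)}=\frac{\Delta(\zeta,\omega)^2}{\Delta(\zeta,b_g)^2\,|1-\langle\omega,b_g\rangle|}.$$
By (\ref{EQCAP}), the measure of the set where $y_g\notin[1/t,t]$ tends to $0$ as $t\to\infty$, at a rate which depends only on $q$ and $\beta$. Therefore (\ref{EQPSI1}) holds for some $\delta$ which depends only on $\eta$, $p$, $q$ and $\beta$. We fix this $\delta$.

By (\ref{EQLAC}), the sum in (\ref{EQPSI2}) is dominated by two geometric series. It is at most $4/\delta$ everywhere, and at most $4\sqrt\kappa/\delta$ where $\sqrt\kappa\leq y_g\leq1/\sqrt\kappa$. So (\ref{EQPSI2}) holds for $R$ large. This proves b). \hfill$\blacksquare$

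\subsection{Proof of the Dirichlet case}
\subsubsection{The case $\alpha\leq1/2$}
The reason is the good behaviour of these functions in tangential regions, studied by Nagel, Rudin and Shapiro \cite{NRS}. An elementary version is enough for us. Consider the horodisks
$$H(\omega,t)=\{z\in\mtd;\ |\omega-z|^2<t(1-|z|^2)\}.$$
A point $z$ belongs to $H(\omega,t)$ for a set of $\omega$ of measure $\lesssim\sqrt{t(1-|z|^2)}$. Let $f\in\mcd_\alpha\subset\mcd_{1/2}$. By Fubini's theorem, for almost every $\omega$, the function $|f'|^2$ is integrable on all the horodisks at $\omega$. A parabolic automorphism $\vphi$ which fixes such an $\omega$ preserves these horodisks. The disks $\vphi^n(\frac12\mtd)$ stay in one of them and tend to $\omega$. Hence
$$|(f\circ\vphi^n)'(0)|^2\lesssim\int_{\vphi^n(\frac12\mtd)}|f'|^2dA\longrightarrow0,$$
and $f$ is not hypercyclic for $C_\vphi$.

\subsubsection{The case $\alpha>1/2$}
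We keep the notation of \ref{SECPAR}, with $q=1$, so that $r_0\asymp N^{-2}$. We follow the proof of proposition \ref{PROPHC}, with a sparser random set. The open sets $U,V$ and the number $\veps$ of that proof are now fixed, and we choose polynomials $u\in U$, $v\in V$. We shall choose $\delta$, then $R$, then $N$. We take $D=D_R$ and $\gamma=N^{s-1}$, where $0<s<2\alpha-1$.

The nets of $K$ have polynomial size. So the probability that $F$ fails to approach one of the orbits still tends to $0$ as $N\to\infty$. The set $\{h;\ r(h)\geq t\}$ has Haar measure $O(1/t)$, so the $\veps$-separated set $Z$ of lemma \ref{LEMRANDOM} has $O(N^2)$ elements. By Markov's inequality, we may require in addition that $|F|\lesssim N^{1+s}$. It remains to find $f\in U$ such that $f\circ g\in V$ for all $g\in F$.

For $g\in F\cup\{e\}$, put
$$\Sigma(g)=\sum_{h\in F,\ h\neq g}r(g^{-1}h)^\alpha.$$
We have $\Sigma(e)\lesssim N^{1+s-2\alpha}$. For $g\in F$, (\ref{EQK}) and (\ref{EQCOUNT}) give
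$$\Sigma(g)\lesssim\sum_{i\geq0}4^i(2^iR)^{-4\alpha}\lesssim R^{-4\alpha},$$
since $\alpha>1/2$. So all these sums are as small as we wish when $R$ and then $N$ are large.

We also need two elementary facts. The first is a change of variables, and the second follows from $1-|g(z)|^2\leq2r(g)/|1-z\overline{b_g}|$:
\begin{gather}
\|f\circ g\|_\alpha^2=|f(a_g)|^2+\int_\mtd|f'(z)|^2(1-|g^{-1}(z)|^2)^\alpha dA(z),\label{EQD1}\\
\int_\mtd(1-|g(z)|^2)^\alpha dA(z)\lesssim r(g)^\alpha.\label{EQD2}
\end{gather}
For $h\in F$ and $0<\delta<1$, define
$$\chi_h(z)=\frac{1-z\overline{b_h}}{\delta+1-z\overline{b_h}},\qquad w_h=(v-u(a_h))\chi_h^3,\qquad f_h=w_h\circ h^{-1},$$
and let $f=u+\sum_{h\in F}f_h$. For $g\in F$,
$$f\circ g-v=\big(u\circ g-u(a_g)\big)+(v-u(a_g))(\chi_g^3-1)+\sum_{h\neq g}f_h\circ g.$$
We estimate the three terms.
\begin{enumerate}[1.]
\item By (\ref{EQD1}) and (\ref{EQD2}), $\|u\circ g-u(a_g)\|_\alpha^2\lesssim r_0^\alpha$, which tends to $0$ as $N\to\infty$.
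\item The Taylor coefficients of $\chi_g-1$ are bounded by $\delta(1+\delta)^{-n}$. Thus
$$\|\chi_g-1\|_\alpha^2\lesssim\sum_{n\geq0}(n+1)^{1-\alpha}\delta^2(1+\delta)^{-2n}\lesssim\delta^\alpha.$$
As $|\chi_g|\leq1$, the second term has norm $\lesssim\delta^{\alpha/2}$. We fix $\delta$ so that it is small. From now on the constants may depend on $\delta$.
\item Let $g\in F\cup\{e\}$. Both $|w_h(z)|$ and $|w_h'(z)|$ are $\lesssim|1-z\overline{b_h}|^2$. By (\ref{EQK}),
$$|f_h|\lesssim|k_h|^2,\qquad|f_h'|\lesssim|k_h|^2\,|(h^{-1})'|.$$
By (\ref{EQK}) again, $|k_h(a_g)|^2\leq\beta\,r(g^{-1}h)$, so that $\sum_{h\neq g}|f_h(a_g)|\lesssim\Sigma(g)$. By (\ref{EQSUM}), $\sum_h|k_h|^4\lesssim1$ on $\mtt$, hence on $\mtd$ by subharmonicity. The Cauchy--Schwarz inequality then gives $|\sum_{h\neq g}f_h'|^2\lesssim\sum_{h\neq g}|(h^{-1})'|^2$. We insert this in (\ref{EQD1}), change variables in each integral, and apply (\ref{EQD2}) to $g^{-1}h$:
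$$\Big\|\sum_{h\neq g}f_h\circ g\Big\|_\alpha^2\lesssim\Sigma(g)^2+\Sigma(g).$$
\end{enumerate}
For $R$ and then $N$ large, we get $f\circ g\in V$ for all $g\in F$. The last estimate with $g=e$ gives $f\in U$. \hfill$\blacksquare$

\section{Final remarks}

\subsection{} The assertion of \cite{B04} on sets of positive measure becomes true, for both kinds of automorphisms, if hypercyclicity is replaced by frequent hypercyclicity. So theorem \ref{THMHARDY} a) has no frequent version, unlike theorem \ref{THMHOL}.

\begin{prop}
Let $f\in H^2(\mtd)$, and let $\omega$ be a Lebesgue point of its boundary function. Then $f$ is frequently hypercyclic for no automorphism with attractive fixed point $\omega$.
\end{prop}
\begin{pf}
If $\vphi$ is hyperbolic, $f(\vphi^n(0))$ tends to $f(\omega)$ by Fatou's theorem, as observed in \cite{B04}. Let $\vphi$ be parabolic. Map $\mtd$ onto the upper half-plane, sending $\omega$ to $\infty$ and $0$ to $i$. Then $\vphi$ becomes the translation by a real number $a\neq0$. By considering separately $|t|\leq2|a|N$ and $|t|>2|a|N$, one checks that
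$$\frac1N\sum_{n=1}^N\frac1{1+(t-na)^2}\leq C_a\,\frac N{N^2+t^2}\qquad(t\in\mtr).$$
So $\frac1N\sum_{n\leq N}|f(\vphi^n(0))-f(\omega)|$ is at most $C_a$ times the Poisson integral of $|f-f(\omega)|$ at a point which tends radially to $\omega$. This tends to $0$. The set of $n$ such that $|f(\vphi^n(0))-f(\omega)|>1$ has therefore density zero.
\end{pf}

\subsection{} Theorem \ref{THMMAIN}, including assertion e), also applies to translations on weighted spaces, considered in \cite{B04} on $\mtr$ and in \cite{B16} on $\mtr^q$. Let $w$ be a positive continuous function on $G$, integrable for the left Haar measure, such that $\sup_yw(hy)/w(y)$ is locally bounded in $h$. Let $G$ act on $L^p(G,w)$, $1\leq p<\infty$, by $T_hf(y)=f(hy)$. A continuous compactly supported real function with a single maximum point has a trivial stabilizer.

This action has the interpolation property. Indeed, assume that $V_k$ is the ball of radius $\veps_k$ around a continuous compactly supported function $v_k$. Choose a compact set $L_m$ which contains the supports of $v_0,\dots,v_m$, and such that
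$$\max_{k\leq m}\|v_k\|_\infty^p\int_{G\setminus L_m}w<2^{-m-1}\min_{k\leq m}\veps_k^p.$$
Take $D_m=L_mL_m^{-1}$ and $f(y)=\sum_{h\in F}v_{k(h)}(h^{-1}y)$. The terms of this sum have disjoint supports. In $T_gf$, for $g\in F$, the term of index $h\neq g$ vanishes on $L_m$, where $m=\max(k(g),k(h))$. Summing over $m\geq k(g)$, we obtain $T_gf\in V_{k(g)}$.

\subsection{} Theorem \ref{THMDIR} shows that, in corollary \ref{CORMAIN}, the hypercyclicity of each operator cannot replace uniform mixing. When an action is not uniformly mixing, the answer depends on the space as well as on the group. We have not settled the case of the Hardy spaces of symmetric domains of higher rank. There, proposition \ref{PROPOBS} still rules out the conjugacy class of every element with $\mfu(g)\neq\{0\}$. Which of the other conjugacy classes have a common hypercyclic vector?

\end{document}
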